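# Singularity-free disk/black-hole solutions of the stationary axisymmetric Einstein equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells expressed the field of a disk rotating uniformly around a black hole in terms of theta functions of genus 4, and left open for which parameters it is free of singularities. We prove that regularity is governed by two analytic functions of the parameters, obtained from the Wiener–Hopf factorization of an explicit positive $2\times2$ matrix. Along any path starting from a Kerr black hole, the solution is globally regular up to the first zero of one of these functions, and not at that zero. There, either the horizon becomes singular at its poles or the exterior tends to the extreme Kerr solution. We also obtain counter-rotating disks, and we show that the parameter range suggested by Lenells' numerical data is correct below a threshold but not in general. The main tool is a compactness theorem which needs no causality assumption: singularities of stationary axisymmetric vacuum fields cannot be created in the interior of a domain.

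## 1. Introduction

The Kerr black hole and the Neugebauer–Meinel disk [NM2] solve boundary value problems (BVPs) for the Ernst equation. Lenells [L] combined their boundary conditions and obtained a family of theta function formulas with four parameters $\rho_0,r_1,w_2,w_4$. Such a formula solves the BVP only if it has no singularities in the exterior domain. This question is left open in [L, §8]. It is argued there that small perturbations of Kerr are regular, and numerical data are said to suggest that for all positive $\rho_0,r_1,w_2$ there is an interval $0<w_4<w_4^{max}$ of regular solutions. In this paper we prove global existence, determine exactly where the regular family issuing from Kerr ends, and describe how it ends. The suggestion about $w_4^{max}$ turns out to be true for $w_2$ below a threshold and false for some larger $w_2$.

Integrable methods give good control of a solution on the boundary of its domain and little control inside. For a family of counter-rotating disks without a horizon, Klein [K] gave a regularity criterion in terms of the first zero of a theta function. For other disk problems see [LF, LP, MAK], and for the breakdown of Riemann–Hilbert (RH) factorizations on curves see [CC]. Harmonic map methods [W] do control the interior, but they require the axial Killing field to be spacelike, which is not known in advance here.

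We work with the Gram matrix of the Killing fields, which is a harmonic map into two-dimensional de Sitter space. Its Hopf differential bounds the energy density and is a generalized analytic function. This yields compactness (Theorem 6.1). The closest result known to us is the one-sided differential inequality for the Weyl conformal factor of Han, Khuri, Weinstein and Xiong [HKWX], in the setting of a spacelike axial field. Our RH problems are versions of the homogeneous Hilbert problem of Hauser and Ernst [HE]. The idea of expressing the field on the disk through a smaller disk goes back to [NM1], and the extreme Kerr limit of a disk without a black hole is described in [MAK].

Section 2 states the results and section 3 treats the Kerr example. Sections 4–6 contain the construction and the proof of regularity. Section 7 deals with parameter ranges, and the appendix relates our parameters to those of [L].

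## 2. Disk/black-hole systems

### 2.1. The Ernst equation

Consider the metric
$$ds^2=e^{-2U}\big[e^{2\kappa}(d\rho^2+d\zeta^2)+\rho^2d\varphi^2\big]-e^{2U}(dt+a\,d\varphi)^2,\qquad z=\rho+i\zeta .$$
Identify the span of $\xi=\partial_t$ and $\eta=\partial_\varphi$ with $\mathbb R^2$ so that $\eta\wedge\xi=1$, where $v\wedge v'=\det(v,v')$. On this plane write the metric as $g(v,v')=v\wedge Jv'$. Then $J$ is real and traceless, and the vacuum equations are
$$J^2=\rho^2I,\qquad(\rho^{-1}JJ_\rho)_\rho+(\rho^{-1}JJ_\zeta)_\zeta=0.\tag{2.1}$$
The second equation says that locally there is a matrix $\mathcal H$ with
$$\operatorname{Im}\mathcal H=J,\qquad J\mathcal H_\rho=i\rho\,\mathcal H_\zeta.\tag{2.2}$$
The Ernst potential of a Killing field $v$ is $f_v=i\,v\wedge\mathcal Hv$, up to an imaginary constant. It satisfies $\operatorname{Re}f_v=-g(v,v)$ and
$$(\operatorname{Re}f)(f_{\rho\rho}+\rho^{-1}f_\rho+f_{\zeta\zeta})=f_\rho^2+f_\zeta^2 .$$
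Where $\operatorname{Re}f_v\ne0$, it determines $J$ by a quadrature. Another quadrature gives $e^{2\kappa-2U}$, which is positive and analytic wherever $\rho>0$ and $J$ is analytic.

We use two standard facts.

**(F)** On a smooth closed curve in the Riemann sphere, the Hölder continuous matrix functions with a canonical Wiener–Hopf factorization form an open set. The normalized factors are unique and depend analytically on the function. On a line or circle, every function with positive definite Hermitian part belongs to this set [CG].

**(C)** An analytic equation $y_{\rho\rho}+\rho^{-1}y_\rho=\mathcal F(\rho,\zeta,y,y_\rho,y_\zeta,y_{\zeta\zeta})$, invariant under $\rho\to-\rho$, has a unique local analytic solution, even in $\rho$, with given analytic values on $\rho=0$. It depends analytically on parameters. Indeed, the term $\rho^{-1}y_\rho$ only replaces the divisor $j(j-1)$ in the Taylor recursion by $j^2$, so the Cauchy–Kovalevskaya majorants apply.

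### 2.2. The boundary value problem

The disk is $\{\zeta=0,\ 0<\rho<\rho_0\}$ and the horizon is $\{\rho=0,\ |\zeta|<r_1\}$. We choose the unit of length so that $\rho_0^2+r_1^2=1$. Let $\mathcal D=\{\rho>0\}\setminus(0,\rho_0]$, $Q=\{\rho\ge0,\ \zeta\ge0\}$ and $R=|z-ir_1|$.

A *regular solution* of the BVP is an analytic solution $J$ of (2.1) in $\mathcal D$ with the following properties.

- $J(\bar z)=J(z)$ (equatorial symmetry).
- The restriction of $J$ to $Q$ is analytic up to the disk and analytic in $(\zeta,R)$ along $\rho=0$. At the rim it is analytic in the real and imaginary parts of $\sqrt{z-\rho_0}$.
- $f:=f_\xi\to1$ at infinity, and $J\eta=0$ on the axis $\{\rho=0,\ \zeta>r_1\}$.
- $J(\xi+\Omega_h\eta)=0$ and $g(\eta,\eta)>0$ on the horizon.
- The Ernst potential of $\xi+\Omega\eta$ is constant on the disk. We allow $\Omega=\infty$, meaning the potential of $\eta$.

This is the BVP of [L], with the regularity requirements made explicit.

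### 2.3. The solution

The parameter space is $\mathcal P=\{(m,q,\rho_0)\}=\mathbb R^2\times(0,1)$. Put $n=mq-1$ and
$$C(x)=\begin{pmatrix}1&qx\\mx&1+nx^2\end{pmatrix},\qquad G(x)=\frac{C(x)C(x)^T}{1-x^2}.$$
Then $\det C=1-x^2$ and $C(-x)=\sigma_3C(x)\sigma_3$, where the $\sigma_j$ are the Pauli matrices. Let $\Gamma=[-i\rho_0,i\rho_0]$ and $x=\sqrt{k^2+\rho_0^2}$, with $x\sim k$ at infinity. On $\Gamma$ we take boundary values from the right unless otherwise indicated. Note that $x^2-1=k^2-r_1^2$.

By (F) there is a unique $P(k)$, holomorphic and invertible for $\operatorname{Re}k>0$ and continuous and invertible up to the boundary, such that
$$PP^*=G(x)\ \text{on }\Gamma,\qquad PP^*=I\ \text{on }i\mathbb R\setminus\Gamma,\qquad P=I+\Pi/k+O(k^{-2}).$$
Define $A(k)=P(k)^{-1}C(x)$, $\alpha(k)=A(k)(1,q)^T$ and $p=q-n\Pi_{12}$. The two functions that govern regularity are
$$\delta_1=\alpha_1(r_1),\qquad\delta_2=p\,(\alpha\wedge\alpha')(r_1)-n\delta_1^2.\tag{2.3}$$
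They are real analytic up to and including $\rho_0=0$ (Lemma 4.1). If $\delta_1\ne0$, we set
$$\beta_0=(\alpha_2/\alpha_1)(r_1),\qquad\beta_1=(\alpha_2/\alpha_1)'(r_1),\qquad\Delta=p\beta_1-n=\delta_2/\delta_1^2 .$$

For a matrix $V$ let
$$\mathsf f[V]=-i\,\frac{V_{21}-iV_{22}}{V_{11}-iV_{12}},\qquad\text{so that}\quad\operatorname{Re}\mathsf f[V]=\frac{-\det V}{V_{11}^2+V_{12}^2}\ \text{ for real }V.\tag{2.4}$$
Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. By (C), each parameter point determines an analytic solution near $z=+i0$ with $f_{e_1}(i\zeta)=\mathsf f[A(\zeta)]$ and $Je_2=0$ on $\rho=0$. We call the point *regular* if this germ continues to a regular solution of the BVP.

The connected components of $\{\delta_1\delta_2\ne0\}\subset\mathcal P$ will be called *chambers*. At $\rho_0=0$ we have $\delta_1=1+q^2$ and $\delta_2=1-q^4$. Hence exactly one chamber $\mathcal P_0$ is adjacent to the strip $\{|q|<1,\ \rho_0=0\}$, which consists of Kerr black holes.

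**Theorem 2.1 (Global regularity).** *No zero of $\delta_1\delta_2$ is regular. In each chamber, either all points are regular or none is. All points of $\mathcal P_0$ are regular. At a regular point,*
$$\xi=\binom p{n/2},\qquad\eta=-\frac1\Delta\binom2{\beta_1},\qquad\Omega_h=\frac{p\Delta}2,\qquad\Omega=\frac{n\Delta}{2\beta_1},\tag{2.5}$$
*and $J$ is given by the RH problem of section 4.2.*

Define the mass $M$ by $f(i\zeta)=1-2M/\zeta+O(\zeta^{-2})$.

**Theorem 2.2 (Loss of regularity).** *Suppose that regular points converge to a point of $\mathcal P$ which is not regular. Then one of the following holds at the limit point, and both cases occur on the boundary of $\mathcal P_0$.*

1. *$\delta_1=0$. The limiting metric is unbounded along the horizon at the poles $z=\pm ir_1$.*
2. *$\delta_1\ne0=\delta_2$. Then $M\to+\infty$ and $2|\Omega_h|M\to1$. Rescaled to unit mass, the solutions converge to the extreme Kerr solution on compact subsets of $\{\rho\ge0\}\setminus\{0\}$.*

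The parameters of [L] are
$$w_4=\tfrac12n^2,\qquad w_2=n+\tfrac12(m^2-q^2)+n^2\rho_0^2\tag{2.6}$$
(see the appendix). Given $\rho_0$, $w_2$ and $w_4\ge0$, there is exactly one pair $(m,q)$ with $n\ge0$ and $q>0$ satisfying (2.6).

**Theorem 2.3 (Parameter ranges).**

*(a) If $0<q<1$, $n\ge0$, $n\rho_0<1-q$ and $m\rho_0<1$, then the solution is regular.*

*(b) For each $\rho_0\in(0,1)$ there is a finite number $w_2^*\ge\frac12(\rho_0^{-2}-\rho_0^2)$ with the following properties.*

- *If $0<w_2<w_2^*$, the solution is regular for $0\le w_4<w_4^{max}$, where $w_4^{max}\in(0,\infty]$ is the first zero of $\delta_1\delta_2$. If $w_4^{max}$ is finite, the solution is not regular there.*
- *At $(w_2,w_4)=(w_2^*,0)$ we have $\delta_1=0$.*
- *For $w_2$ in some open interval above $w_2^*$, the solution has a singularity in $\mathcal D$ for all sufficiently small $w_4\ge0$.*

**Remark 2.4.**

1. By (2.5), $\Omega/\Omega_h=n/(n+\Delta)$. The theorem of [L] concerns $n>0$. The chamber $\mathcal P_0$ also contains counter-rotating disks ($-\Delta<n<0$) and disks which rotate faster than the horizon ($n<-\Delta$).
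2. We do not decide whether some chamber other than $\mathcal P_0$ is regular, and we do not prove uniqueness for the BVP.
3. As in [L], the orbits of the disk are spacelike. We make no claim of physical relevance.

## 3. Example

Let $\rho_0=0$. Then $P=I$, $x=k$, $r_1=1$, $p=q$ and
$$\delta_1=1+q^2,\qquad\delta_2=1-q^4,\qquad\beta_0=m,\qquad\beta_1=m-\frac{2q}{1+q^2}.$$
For $|q|<1$, the matrix $V$ of (5.3) below, which gives the axis values, is
$$V_K(k)=\begin{pmatrix}-a_K&k+M_K\\k-M_K&a_K\end{pmatrix},\qquad M_K=\frac{1+q^2}{1-q^2},\quad a_K=\frac{2q}{1-q^2}.\tag{3.1}$$
Thus $f(i\zeta)=(\zeta-M_K-ia_K)/(\zeta+M_K-ia_K)$, and by (C) the solution is the Kerr black hole of mass $M_K$. The zeros $q=\pm1$ of $\delta_2$ are its extreme limits.

## 4. Spectral theory

For a function of $k$ we write $\bar X(k)=\overline{X(\bar k)}$, and we call $X$ real if $\bar X=X$.

### 4.1. The Wiener–Hopf factor

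**Lemma 4.1.**

*(i) $P$ is real and $\det P=1$. The formula $P(k)=P(-k)^{-T}$ extends $P$ holomorphically to $\hat{\mathbb C}\setminus\Gamma$. The boundary values from the right and left satisfy $P_+=G(x)P_-$. The matrix $\Pi$ is real, symmetric and traceless.*

*(ii) $P=I+O(\rho_0)$ uniformly in $k$. The functions $\Pi,\delta_1,\delta_2$ are analytic in the parameters up to $\rho_0=0$. Moreover $\Pi=O(\rho_0^2)$, and in $\rho_0$ the entry $\Pi_{11}$ is odd and $\Pi_{12}$ is even.*

*(iii) Let $0<\rho<\rho_0$, and let a tilde denote quantities with the same $m,q$ and with radius $\tilde\rho_0=\sqrt{\rho_0^2-\rho^2}$. Then*
$$\Phi(k)=\tilde P\big(\sqrt{k^2+\rho^2}\big)^{-1}P(k)=I+(\Pi-\tilde\Pi)/k+O(k^{-2})$$
*is holomorphic off $[-i\rho,i\rho]$.*

*Proof.* The symbol is real, even and of determinant one. Uniqueness of $P$ gives its reality and $\det P=1$, and the rest of (i) follows from $P(k)^*=P(-k)^T$ on $i\mathbb R$.

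After the substitution $k=i\rho_0\omega$, the symbol on $|\omega|\le1$ is $G(\rho_0\sqrt{1-\omega^2})$. It is analytic in $\rho_0\in(-1,1)$ with values in a Hölder space. It equals $I$ at $\rho_0=0$ and is conjugated by $\sigma_3$ under $\rho_0\to-\rho_0$. Hence (F) gives (ii).

In (iii), the two factors have the same jump $G(x)$ on $\Gamma\setminus[-i\rho,i\rho]$. ∎

By (i), $A$ continues holomorphically from the right half-plane to the simply connected domain
$$\mathcal U=\{\operatorname{Re}k>-r_1\}\setminus\{\pm i\rho_0-s:s\ge0\}.$$
We use this continuation in the RH problems. Near $k=\infty$ and in section 7 we use the branch on $\mathbb C\setminus\Gamma$.

### 4.2. Two Riemann–Hilbert problems

Assume $\delta_1\ne0$. Write $\hat k=k-r_1$ and define
$$T=\begin{pmatrix}1&0\\\beta_0&2\hat k\end{pmatrix},\qquad W=T^{-1}A,\qquad u=\sqrt{\frac2{(1+q^2)(k+r_1)}}\;W\begin{pmatrix}1&q\\q&-1\end{pmatrix}.$$
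We have $A(r_1)(q,-1)^T=0$, and $\alpha(r_1)$ has slope $\beta_0$. Hence $W$ is holomorphic in $\mathcal U$, with $\det W=-(k+r_1)/2$. So $u$ is real and holomorphic in $\mathcal U$, $\det u=1$, and
$$u(r_1)e_1\parallel(2,\beta_1)^T,\qquad u(r_1)e_2\parallel e_2.$$

Let $s_\pm=\zeta\pm i\rho$, $r=\sqrt{(k-s_+)(k-s_-)}\sim k$ and $\mathbf e=(1,i)^T$. Define $F_0$ and $\Psi_0$ by
$$F_0\mathbf e=\mathbf e,\qquad F_0\bar{\mathbf e}=(\hat k\bar{\mathbf e}+R\mathbf e)/r,\qquad\Psi_0=(\bar{\mathbf e},\,r\mathbf e)^{-1}.$$
All curves below are smooth Jordan curves, symmetric under conjugation.

**Main problem.** Take a curve in $\mathcal U$ enclosing $s_\pm$ and $r_1$. Find $F$, holomorphic outside it, with $F(\infty)=I$, such that $\mathcal A=FuF_0^{-1}$ extends holomorphically inside.

**Local problem for $V$.** Let $V$ be real, holomorphic and invertible on and inside a curve enclosing $s_\pm$. Find $\Psi$, holomorphic outside it, with $F:=\Psi\operatorname{diag}(1,2k)\to I$ at infinity, such that $\mathcal A=\Psi V\Psi_0^{-1}$ extends holomorphically inside.

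The main problem makes sense whenever $s_\pm\in\mathcal U$, in particular on $Q\setminus\{\rho_0\}$. Liouville's theorem gives $\det F=\hat k/r$ in the main problem and $\det F=k/r$ in the local one. Hence $\mathcal A$ is invertible. Both are therefore canonical factorization problems; in the local one, use $\Psi\operatorname{diag}(1,2(k-k_*))$ with $k_*$ inside the curve.

Deforming the curve does not change the solution. By (F), solvability is an open condition, and the solution is unique and analytic in the data. In the main problem it is an analytic function of $(\zeta,R)$.

In both problems write
$$F=I+\mathcal H/(2k)+O(k^{-2}),\qquad J=\operatorname{Im}\mathcal H.$$
The local problem is covariant under a common scaling of $z$ and $k$. Multiplying $V$ by a nonvanishing real scalar function has no effect on it. Multiplying $V$ on the left by a constant real lower unipotent matrix only adds a real constant to $\mathcal H$.

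**Lemma 4.2.** *On an open subset of $\{\rho>0\}$ where one of the problems is solvable, $J$ and $\mathcal H$ satisfy (2.1) and (2.2). If $J$ continues analytically to a larger connected open set on which the problem is defined, then the problem is solvable there and yields this continuation.*

*Proof.* Let $S_0$ stand for $F_0$ or $\Psi_0$, and let $\partial_\pm=\partial/\partial s_\pm$. Then
$$(\partial_\pm S_0)S_0^{-1}=\frac{\mathcal R_\pm}{k-s_\pm},\qquad\mathcal K_0:=r\bar S_0S_0^{-1}\text{ is polynomial in }k,\qquad\mathcal K_0(s_\pm)\mathcal R_\pm=0.$$
Indeed, for $\Psi_0$ we have $\mathcal R_\pm=\operatorname{diag}(0,\frac12)$ and $\mathcal K_0=\left(\begin{smallmatrix}0&r^2\\1&0\end{smallmatrix}\right)$. For $F_0$, in the basis $(\mathbf e,\bar{\mathbf e})$,
$$\mathcal R_\pm=\frac12\begin{pmatrix}0&R/(s_\pm-r_1)\\0&1\end{pmatrix},\qquad\mathcal K_0=\begin{pmatrix}\hat k&-R\\R&\hat k-2(\zeta-r_1)\end{pmatrix}.$$
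Now $F$ is $\mathcal AS_0$ times a real matrix independent of $z$. Liouville's theorem gives
$$\partial_\pm F=\frac{\partial_\pm\mathcal H}{2(k-s_\pm)}F,\qquad\partial_\pm\mathcal H=2(\mathcal A\mathcal R_\pm\mathcal A^{-1})(s_\pm),\tag{4.1}$$
$$r\bar FF^{-1}=\bar{\mathcal A}\mathcal K_0\mathcal A^{-1}=k-\zeta-iJ.$$
The last matrix has determinant $r^2$, so $J$ is traceless and $J^2=\rho^2I$. At $k=s_\pm$ it annihilates $\partial_\pm\mathcal H$. Thus $J\partial_\pm\mathcal H=\pm\rho\,\partial_\pm\mathcal H$, which is (2.2).

For the second assertion, take a small ball in the larger set which meets the region already reached, and a curve admissible for all its points. Continue $\mathcal H$ to the ball by (2.2). The linear system (4.1) remains integrable by analyticity, and it is regular for $k$ on and outside the curve. So $F$ continues to the ball, and in the local problem so does $\Psi$. The moments $\oint k^j\mathcal A\,dk$, $j\ge0$, are analytic in $z$ and vanish on an open subset. They therefore vanish on the ball, and $\mathcal A$ extends inside. ∎

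**Lemma 4.3.** *Take a curve in $\mathcal U$ enclosing $s_\pm$ but not $r_1$, so that $r(r_1)=R$ or $r(r_1)=-R$. Let $\mathcal B\in SL_2(\mathbb R)$ have second column parallel to $e_2$ in the first case and to $(2,\beta_1)^T$ in the second. If $\Psi$ solves the local problem for $\operatorname{diag}(1,2\hat k)\mathcal B^{-1}W$, then $\mathcal B\Psi\operatorname{diag}(1,2\hat k)\mathcal B^{-1}$ solves the main problem.*

*Proof.* Call this matrix $F$. Away from $r_1$, $F_0^{-1}$ is $(\mathbf e,r\bar{\mathbf e})$ times a holomorphic invertible matrix. The constant factor in $u$ interchanges the lines spanned by $\mathbf e$ and $\bar{\mathbf e}$. So $FuF_0^{-1}$ is holomorphic inside the given curve.

At $r_1$, $F_0^{-1}$ has a simple pole. The image of its residue is spanned by $r(r_1)\bar{\mathbf e}-R\mathbf e$, which is parallel to $e_2$ in the first case and to $e_1$ in the second. This line is annihilated by $F(r_1)u(r_1)$. ∎

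In the first case we may take $\mathcal B=I$. It then suffices to solve the local problem for $V=A$, and $F=\Psi T$.

## 5. Boundary values

### 5.1. The axis and the horizon

For $\rho=0$ the local problem is solved by
$$\Psi=\begin{pmatrix}1&0\\-\dfrac{i\,\mathsf f[V(\zeta)]}{2(k-\zeta)}&\dfrac1{2(k-\zeta)}\end{pmatrix},\qquad\text{which gives}\quad f_{e_1}(i\zeta)=\mathsf f[V(\zeta)],\quad Je_2=0.\tag{5.1}$$
At $z=ir_1$ we have $F_0=I$, so $F=I$ solves the main problem. By Lemma 4.3, if $\delta_1\ne0$ the main problem is solvable along all of $\{\rho=0,\ \zeta\ge0\}$. By (C), its solution continues the germ of section 2.3.

On the axis, $J$ annihilates $(2,\beta_1)^T$. On the horizon, $Je_2=0$ and
$$g(e_1,e_1)=\frac{r_1^2-\zeta^2}{A_{11}(\zeta)^2+A_{12}(\zeta)^2}>0.$$
This last formula holds for the germ even if $\delta_1=0$. In that case the first row of $A(r_1)$ vanishes, so $g(e_1,e_1)\to\infty$ as $\zeta\uparrow r_1$. **Zeros of $\delta_1$ are therefore not regular.**

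### 5.2. The disk

Suppose $\Phi$ is holomorphic outside the curve, $\Phi(\infty)=I$, and $\Psi_0\Phi V\Psi_0^{-1}$ extends inside. Then the local problem for $V$ is solved by the matrix with rows
$$\psi_2=\frac1{2r}(i,1)\Phi,\qquad\psi_1=\frac12(1,i)\Phi-i(k+c)\psi_2,$$
where the constant $c$ is chosen so that $\Psi_{12}=O(k^{-2})$. In particular, the local problem for $V=I$ is solvable for every $z$.

Now let $\zeta=0$ and $0<\rho<\rho_0$. Take $\Phi$ from Lemma 4.1(iii) and a curve close to $[-i\rho,i\rho]$. Then $\Phi(k)A(k)=\tilde A(r)$, where $\tilde A$ is holomorphic near $[-\rho,\rho]$. The continued function $\tilde P$ satisfies $\tilde P(r)\tilde P(-r)^T=G(x)$, and therefore
$$\tilde A(-r)^T=\operatorname{adj}\tilde A(r).$$
In the basis $(\bar{\mathbf e},\mathbf e)$, this says that the diagonal entries of $\tilde A$ are even in $r$ and the off-diagonal entries are odd. Hence $\Psi_0\Phi A\Psi_0^{-1}$ is holomorphic and even in $r$, so it is holomorphic inside the curve.

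Thus the main problem is solvable on the disk. From $F=\Psi T$ we read off
$$\mathcal H_{21}=\beta_0+i,\qquad\mathcal H_{22}=2\big(-r_1+(\Pi-\tilde\Pi)_{22}+i(\Pi-\tilde\Pi)_{12}\big).$$
The $(2,1)$ entry of (2.2) gives $\partial_\zeta f_{e_1}=-\rho^{-1}\partial_\rho\mathcal H_{22}$. After subtracting $i\beta_0$ from $f_{e_1}$, we have on the upper side of the disk
$$f_{e_1}=-1,\qquad\partial_\zeta f_{e_1}=\frac2{\tilde\rho_0}\frac d{d\tilde\rho_0}\big(\tilde\Pi_{11}-i\tilde\Pi_{12}\big).\tag{5.2}$$

### 5.3. The rim

Put $z=\rho_0(1+\omega^2)$. In the coordinate $\omega$ the Ernst equation reads $(\operatorname{Re}f)\operatorname{div}(\hat\rho\nabla f)=\hat\rho\,\nabla f\cdot\nabla f$, where $\hat\rho=1+\operatorname{Re}\omega^2$. The disk corresponds to $\omega=i\varsigma$, and there
$$\tilde\rho_0=\rho_0\varsigma\sqrt{2-\varsigma^2},\qquad\partial_{\operatorname{Re}\omega}=2\rho_0\varsigma\,\partial_\zeta .$$
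By Lemma 4.1(ii), the Cauchy data (5.2) are analytic in $\varsigma$ near $0$, and they are conjugated under $\varsigma\to-\varsigma$.

The Cauchy–Kovalevskaya theorem gives an analytic solution near $\omega=0$ with $f_{e_1}(\bar\omega)=\overline{f_{e_1}(\omega)}$. It continues the solution of section 5.2, and the corresponding $J$ is even in $\zeta$. The size of the $\omega$-neighborhood is locally uniform in the parameters, up to and including $\rho_0=0$.

### 5.4. Infinity

Let $\xi=(p,n/2)^T$. The definitions give
$$W=k\,\xi e_2^T+O(1),\qquad k\to\infty .$$
Since $\det W=-(k+r_1)/2$, the row vector $2\,\xi\wedge W$ equals $(1,d)+O(1/k)$ for some real $d$.

Suppose $\delta_1\ne0=\delta_2$. Then $\xi\ne0$ is parallel to $(2,\beta_1)^T$. For $v$ with $v\wedge\xi=1$, the first row of $(v,\xi)^{-1}W$ is bounded. By Lemma 4.3, (5.1) and (2.4), $|g(v,v)|$ grows at least like $\zeta^2$ along the axis. No Ernst potential tends to $1$, so **zeros of $\delta_2$ are not regular.**

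Suppose now that $\delta_1\delta_2\ne0$. Define $\eta$ by (2.5), let $\mathcal B=(\xi,-\eta)$, and put
$$V=\begin{pmatrix}1&0\\-d&1\end{pmatrix}\operatorname{diag}(1,2\hat k)\,\mathcal B^{-1}W.\tag{5.3}$$
Equivalently, $A=EV$ with
$$E=\begin{pmatrix}1&0\\\beta_0&1\end{pmatrix}\begin{pmatrix}p&1/(\Delta\hat k)\\n\hat k&\beta_1/\Delta\end{pmatrix}\begin{pmatrix}1&0\\d&1\end{pmatrix},\qquad\det E=1.\tag{5.4}$$
Then $V/k$ is holomorphic at infinity, with value $\sigma_1$. The potential $f=i\,\xi\wedge\mathcal H\xi+id$ has axis values $\mathsf f[V(\zeta)]$, which are analytic at $\zeta=\infty$ and equal to $1$ there.

As in [FHP], use inverted coordinates $\mathbf y=\mathbf x/|\mathbf x|^2$ in $\mathbb R^3$ and write $(1-f)/(1+f)=|\mathbf y|\mathcal Y$. The Ernst equation becomes
$$(|\mathbf y|^2|\mathcal Y|^2-1)\nabla^2\mathcal Y=2\bar{\mathcal Y}\big(\mathcal Y^2+2\mathcal Y\,\mathbf y\cdot\nabla\mathcal Y+|\mathbf y|^2\nabla\mathcal Y\cdot\nabla\mathcal Y\big).$$
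By (C), the solution near the axis continues to a neighborhood of infinity, and $f\to1$. The neighborhood is locally uniform in the parameters, again up to $\rho_0=0$.

Sections 5.1–5.4, together with (F) and Lemma 4.2, prove the following.

**Proposition 5.1.** *Every point of $\mathcal P$ with $\delta_1\delta_2\ne0$ has a neighborhood $\mathcal O$ for which there is a compact set $K_0\subset Q\cap\mathcal D$ with the following property. For parameters in $\mathcal O$, the main problem is solvable on $Q\setminus(K_0\cup\{\rho_0\})$, and $J$ depends continuously on the parameters in $C^\infty_{loc}((Q\cap\mathcal D)\setminus K_0)$.*

## 6. Absence of singularities

### 6.1. A compactness theorem

**Theorem 6.1.** *Let $K\subset\{\rho>0\}$ be a closed topological disk with smooth boundary. Let $J_j$ be smooth traceless solutions of (2.1) on $K$ which converge in $C^\infty$ near $\partial K$. Then a subsequence converges in $C^\infty(K)$ to a solution, which is analytic in the interior of $K$.*

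*Proof.* We drop the index $j$; all bounds are uniform in $j$.

We use the similarity principle in the following form. If $|\partial_{\bar z}\phi|\le c|\phi|$ on $K$, then
$$\sup_K|\phi|\le c'\sup_{\partial K}|\phi|,\qquad c'=c'(c,K).\tag{6.1}$$
Indeed, the Cauchy transform $s$ of $\partial_{\bar z}\phi/\phi$ (set to $0$ where $\phi=0$) is bounded, and $e^{-s}\phi$ is holomorphic.

Since $K$ is simply connected, $J=\rho X\sigma_3X^{-1}$ for a smooth map $X:K\to SL_2(\mathbb R)$. If its first column is normalized to have Euclidean length one, $X$ is bounded in $C^\infty$ near $\partial K$. Write
$$X^{-1}dX=\begin{pmatrix}\theta_0&\theta_1\\\theta_2&-\theta_0\end{pmatrix},\qquad\theta_l=B_l\,dz+\bar B_l\,d\bar z .$$
The Maurer–Cartan equations and (2.1) give $d\theta_0=-\theta_1\wedge\theta_2$ and
$$d\theta_l=\mp2\theta_0\wedge\theta_l,\qquad d(\rho*\theta_l)=\mp2\rho\,\theta_0\wedge*\theta_l,$$
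with the upper sign for $l=1$ and the lower sign for $l=2$. In complex form,
$$\partial_{\bar z}B_1=-2\bar B_0B_1-\frac{\operatorname{Re}B_1}{2\rho},\qquad\partial_{\bar z}B_2=2\bar B_0B_2-\frac{\operatorname{Re}B_2}{2\rho}.\tag{6.2}$$
Hence $\phi=B_1B_2$ satisfies $|\partial_{\bar z}\phi|\le|\phi|/\rho$. By (6.1), $\phi$ is bounded on $K$. Since $|\theta_1\wedge\theta_2|\le4|\phi|$, the form $d\theta_0$ is bounded as well.

Solve $d*d\psi=d\theta_0$ with $\psi=0$ on $\partial K$. Then $\psi$ is bounded in $C^1(K)$. Define $\chi$ by $d\chi=*d\psi-\theta_0$, with $\chi=0$ at one boundary point. It is bounded on $\partial K$.

Replace $X$ by $Xe^{\chi\sigma_3}$. In the new frame $\theta_0=*d\psi$ is bounded on $K$, while $X$, $B_1$ and $B_2$ are still bounded on $\partial K$. Now (6.2) and (6.1) bound $B_1$ and $B_2$ on $K$. So $X^{-1}dX$, and hence $X$ and $dX$, are bounded.

Thus $\hat J=J/\rho$ is bounded in $C^1(K)$. It satisfies
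$$\hat J_{\rho\rho}+\rho^{-1}\hat J_\rho+\hat J_{\zeta\zeta}=-\hat J(\hat J_\rho^2+\hat J_\zeta^2).$$
Interior elliptic estimates bound all its derivatives, and smooth solutions of this analytic elliptic system are analytic. ∎

### 6.2. Proof of Theorem 2.1

Zeros of $\delta_1\delta_2$ were excluded in sections 5.1 and 5.4. So assume $\delta_1\delta_2\ne0$.

*Step 1: a point is regular if and only if the main problem is solvable on $Q\setminus\{\rho_0\}$.* Necessity follows from Proposition 5.1 and Lemma 4.2.

Conversely, assume solvability. By section 5.3, $J_\zeta=0$ on the equatorial plane just outside the rim. By analyticity this holds on the whole ray $\rho>\rho_0$. So even reflection extends $J$ to a solution on $\mathcal D$. The remaining conditions of the BVP were verified in section 5. The values in (2.5) are those for which $\xi+\Omega_h\eta\parallel e_2$ and $\xi+\Omega\eta\parallel e_1$.

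*Step 2: the regular set is open.* On the compact set $K_0$ of Proposition 5.1, solvability persists for nearby parameters by (F). Outside $K_0$ it holds by that proposition.

*Step 3: the regular set is closed in each chamber.* Let regular points converge to a point of a chamber, and let $K_0$ belong to the limit point. Choose a closed topological disk $K\subset\mathcal D$ with smooth boundary whose interior contains $K_0$ and its mirror image. By Proposition 5.1 and equatorial symmetry, the solutions converge in $C^\infty$ near $\partial K$. By Theorem 6.1 the limiting solution continues analytically over $K$. By Lemma 4.2 and Step 1, the limit point is regular.

*Step 4: for fixed $m$ and $|q|<1$, small disks are regular.* At $\rho_0=0$ the solution is the Kerr black hole, which is analytic in $\rho>0$. By section 5.1 and Lemma 4.2, the main problem for $\rho_0=0$ is solvable on all of $Q$. For small $\rho_0>0$ we cover $Q$ by four regions.

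- *Near the rim.* Section 5.3 and Lemma 4.2 give solvability for $0<|z-\rho_0|<\varepsilon_1\rho_0$, with $\varepsilon_1$ independent of $\rho_0$.
- *Near infinity.* Section 5.4 and Lemma 4.2 give solvability for $|z|\ge\Lambda$, with $\Lambda$ independent of $\rho_0$.
- *Near the origin.* Let $\mu=\max(|z|,\rho_0)$ and $|z-\rho_0|\ge\varepsilon_1\rho_0$. The pair $(z/\mu,\rho_0/\mu)$ ranges over a compact set, so finitely many rescaled curves serve for the local problem for $A(\mu k)$. On them $A(\mu k)=I+O(\mu)$ by Lemma 4.1. The local problem for $I$ is solvable. So (F) and Lemma 4.3 give solvability for $\mu\le\varepsilon$, for some fixed $\varepsilon>0$.
- *The region $\varepsilon\le|z|\le\Lambda$.* Here the curves can be kept away from $(-\infty,0]$. On them the data converge as $\rho_0\to0$ to those of the Kerr problem, and (F) applies.

So $\mathcal P_0$ contains a regular point. By Steps 2 and 3, it consists of regular points. ∎

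## 7. Parameter ranges

Throughout this section $V$ is the matrix (5.3), defined when $\delta_1\delta_2\ne0$.

### 7.1. A symmetry relation

**Lemma 7.1.** *For $k\notin\Gamma$,*
$$V(k)\sigma_3V(-k)^T=(k^2-r_1^2)\sigma_3.\tag{7.1}$$

*Proof.* We have
$$A(k)\sigma_3A(-k)^T=(1-x^2)P^{-1}G(x)\sigma_3P.\tag{7.2}$$
This has no jump across $\Gamma$, because $P_+=GP_-$ and $G(-x)=\sigma_3G(x)\sigma_3$. Since $V=E^{-1}A$ is holomorphic off $\Gamma$, the left side of (7.1) is a polynomial with leading term $k^2\sigma_3$.

The vector $W(r_1)(1,q)^T$ is parallel to $\eta$, so $V(r_1)(1,q)^T=0$. Thus the rows of $V(r_1)$ are multiples of $(q,-1)$. The rows of $V(-r_1)$, like those of $C(-1)$, are multiples of $(1,-q)$. So the polynomial vanishes at $r_1$, and by transposition also at $-r_1$. ∎

### 7.2. The extreme Kerr limit

**Lemma 7.2.** *Consider a convergent sequence in $\mathcal P$ with $\delta_1\delta_2\ne0$, and numbers $\mu_j\to+\infty$ such that*
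$$\frac{V_j(\mu_jk)}{\mu_jk}\to\Big(I+\frac Nk\Big)\sigma_1,\qquad N\ne0,$$
*locally uniformly on $\hat{\mathbb C}\setminus\{0\}$. Then $M_j/\mu_j\to N_{11}$ and $|N_{11}|=|N_{12}|\ne0$. If all points of the sequence are regular, then $N_{11}>0$, and the solutions, in units of length $\mu_j$, converge to an extreme Kerr solution on compact subsets of $\{\rho\ge0\}\setminus\{0\}$.*

*Proof.* From (7.1) and $\det V=r_1^2-k^2$ we see that $N\sigma_3$ is symmetric and $\operatorname{tr}N=\det N=0$. So $k\sigma_1+N\sigma_1$ has the form (3.1), with $M_K$ replaced by $N_{11}$ and $a_K$ by $-N_{12}=\pm N_{11}$. By (5.1) and (C), the local problem for this matrix yields the extreme Kerr solution of mass $N_{11}$.

That solution is analytic in $\{\rho>0\}$, except when $N_{11}<0$. In that case it is unbounded at the single ring $z=|N_{11}|$. By Lemma 4.2, the limiting local problem is solvable at all other points of $Q\setminus\{0\}$, on curves avoiding $(-\infty,0]$. By (F) and Lemma 4.3, the rescaled solutions converge in $C^\infty$ near these points. Equatorial symmetry gives the same for $\zeta\le0$.

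If $N_{11}<0$, Theorem 6.1, applied to a small disk around the ring, shows that the limit is smooth at the ring. This is a contradiction. ∎

*Proof of Theorem 2.2.* By Theorem 2.1, $\delta_1\delta_2=0$ at the limit point. Case 1 was treated in section 5.1.

In case 2 we have $\Delta\to0$. The limit of $p$ is nonzero, since otherwise $n=0$ and $p=q\ne0$. Inserting $-\eta=\frac2{p\Delta}\xi+\frac1pe_2$ in (5.3) gives
$$\frac Vk=\sigma_1-\frac1{p\Delta k}\binom1{-d}(1,d)+O\Big(\frac1k\Big)+O\Big(\frac1{\Delta k^2}\Big),\qquad|k|\ge2.\tag{7.3}$$
Along any subsequence on which $p\Delta$ has constant sign, Lemma 7.2 applies with $\mu=1/|p\Delta|=1/(2|\Omega_h|)$ and $|N_{12}|=1$. It gives $N_{11}=1$. This also fixes the sign of $p\Delta$, so the whole sequence converges.

Case 2 occurs on $\partial\mathcal P_0$ for small $\rho_0$ and $q$ near $1$, where $\delta_1>0$ and $\delta_2$ changes sign. Case 1 occurs by Theorem 2.3(b), which is proved below. ∎

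### 7.3. A second factorization problem

For $0<q<1$ put
$$Z=V\cdot\left(\frac1{1-x}\binom1q,\ \frac1{1+x}\binom q1\right),\qquad Z(\infty)=\begin{pmatrix}-q&1\\-1&q\end{pmatrix}.$$
This matrix is holomorphic in the right half-plane, and $\det Z=1-q^2$.

By (7.1), $V^*\sigma_3V=-(1-x^2)\sigma_3$ on $i\mathbb R\setminus\Gamma$, and $V_-^*\sigma_3V_+=-(1-x^2)\sigma_3$ on $\Gamma$. On $\Gamma$ we also have $V_-=V_+C(x)^TC(-x)/(1-x^2)$. Hence
$$V_+^*\sigma_3V_+=-(1-x^2)^2C^{-1}\sigma_3C^{-T}\quad\text{on }\Gamma.$$
It follows that
$$-Z^*\sigma_3Z=S:=\Theta^T\sigma_3\Theta\quad\text{on }i\mathbb R,\qquad\Theta=\begin{pmatrix}1-nx&\dfrac{q-mx+nqx^2}{1+x}\\[2mm]q&\dfrac{1-q^2x}{1+x}\end{pmatrix},\tag{7.4}$$
where $x$ is to be replaced by $0$ off $\Gamma$. So $Z$ is a canonical factor of an explicit symbol.

*Proof of Theorem 2.3(a).* For $0\le x\le\rho_0$, the hypotheses give $1-nx>q$ and $|q-mx+nqx^2|<1-q^2x$. For the latter, use $q^2+nq\le m$ and $mx<1$. Hence $S_{11}>0>S_{22}$, and $\sigma_3S$ has positive definite Hermitian part.

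The same holds for every smaller radius. By (F), the canonical factor $Z$ with the prescribed value at infinity exists and is continuous as the radius increases from $0$ to $\rho_0$. Since $S_{22}<0$, we have $|Z_{12}|>|Z_{22}|$ on $i\mathbb R$. At radius zero $Z_{12}=1$. By the argument principle, $Z_{12}(r_1)\ne0$ throughout.

Suppose the radius increases to a first zero of $\delta_1\delta_2$. Then $E=AV^{-1}$ converges away from $r_1$, and
$$\operatorname*{Res}_{k=r_1}E=\frac{\alpha(r_1)\,(-Z_{22}(r_1),\,Z_{12}(r_1))}{r_1(1-q^2)},\qquad\alpha(r_1)\ne0.$$
If $\delta_1\to0$, then by (5.4) the first row of the limit of $E$ is $(p,0)$, while $E_{22}$ has a pole. This contradicts $\det E=1$. So $\delta_1\ne0$ in the limit.

Moreover, $E_{12}=1/(\Delta\hat k)$ stays bounded, so $\delta_2\ne0$ in the limit. Thus there is no zero, and the point lies in $\mathcal P_0$. ∎

### 7.4. Nonrotating disks

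Fix $\rho_0$, and let $n=0$ and $0<q<1$. Then $\Omega=0$ and $w_2=\frac12(q^{-2}-q^2)$. Put $\gamma=q+1/q$. Let $c=x/(1+x)$ on $\Gamma$ and $c=0$ on the rest of $i\mathbb R$, and define
$$h(s)=\frac1{2\pi}\int c(i\omega)e^{i\omega s}\,d\omega,\qquad(\mathsf H\phi)(s)=\int_0^\infty h(s+s')\phi(s')\,ds'.$$
The Hankel operator $\mathsf H$ on $L^2(0,\infty)$ is compact and self-adjoint, with $0<\|\mathsf H\|\le\sup c<\frac12$. So there is a unique $q_*\in(0,1)$ at which $\gamma\|\mathsf H\|=1$.

**Proposition 7.3.** *If $q_*<q<1$ and $\delta_1\delta_2\ne0$, then*
$$M=\frac{1+q^2}{1-q^2}\Big(1+2h(0)-\gamma^2\big\langle h,(1-2\mathsf H)(1-\gamma^2\mathsf H^2)^{-1}h\big\rangle\Big).\tag{7.5}$$
*Such points are not regular when $q$ is close to $q_*$.*

*Proof.* Let $Y=Z(\infty)^{-1}Z=I+Y_1/k+\cdots$. For $n=0$, (7.4) becomes
$$Y^*\sigma_3Y=\Theta_0^T\sigma_3\Theta_0,\qquad\Theta_0=\begin{pmatrix}1&-\gamma c\\0&1\end{pmatrix}.$$
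Let $(y_1,y_2)$ be a column of $Y^{-1}$, and let $(v_1,v_2)$ be the same column of $\sigma_3Y^*\sigma_3$. The $y_j$ are holomorphic to the right of $i\mathbb R$ and the $v_j$ to the left. On $i\mathbb R$,
$$y_1-\gamma cy_2=v_1,\qquad y_2=v_2-\gamma cv_1.\tag{7.6}$$
Write $y_2=y_2(\infty)+\int_0^\infty e^{-ks}\phi\,ds$ and $v_1=v_1(\infty)-\int_0^\infty e^{ks}\psi\,ds$. Projecting (7.6) onto the Hardy spaces gives
$$\psi=\gamma\big(y_2(\infty)h+\mathsf H\phi\big),\qquad\phi=\gamma\big(-v_1(\infty)h+\mathsf H\psi\big).$$
For the second column, $\psi=\gamma(1-\gamma^2\mathsf H^2)^{-1}h$ and $\phi=\gamma\mathsf H\psi$. Since $\sigma_3Y_1$ is symmetric and $Y_1$ is traceless, we find
$$Y_1=\begin{pmatrix}c_1&c_2\\-c_2&-c_1\end{pmatrix},\qquad c_1=\gamma\langle h,\psi\rangle,\qquad c_2=-\gamma\big(h(0)+\langle h,\phi\rangle\big).$$
Now $V=Z(\infty)YZ(\infty)^{-1}V_K(x)$. Hence
$$M=M_K-\frac{(1+q^2)c_1+2qc_2}{1-q^2},$$
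which is (7.5).

Next we show that $h$ is not orthogonal to the top eigenspace of $\mathsf H^2$. Suppose it is, and let $\mathsf H\phi=\lambda\phi$ with $|\lambda|=\|\mathsf H\|$. Then $\phi$ is entire, $\phi'\in L^2$, and $\phi(0)=\langle h,\phi\rangle/\lambda=0$. Integration by parts gives $\mathsf H\phi'=-\lambda\phi'$. By iteration all derivatives of $\phi$ vanish at $0$, so $\phi=0$, which is absurd.

Since $1-2\mathsf H>0$, it follows from (7.5) that $(q-q_*)M$ has a negative limit as $q\downarrow q_*$.

Finally, by (7.6) the entries of $Y^{-1}-I$ are Cauchy integrals over $\Gamma$, with densities of $L^2$ norm $O(\mu)$, where $\mu=1/(q-q_*)$. Hence $Y_1=O(\mu)$ and $Y=I+Y_1/k+O(\mu k^{-2})$ for $|k|\ge2$. Every sequence $q\downarrow q_*$ therefore has a subsequence to which Lemma 7.2 applies with $N_{11}<0$. Such a sequence cannot consist of regular points. ∎

*Proof of Theorem 2.3(b).* On the line $n=0$, the points with $\rho_0<q<1$ lie in $\mathcal P_0$ by part (a). So the analytic function $\delta_1\delta_2$ has only isolated zeros in $0<q<1$.

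By Proposition 7.3, some interval $(q_*,q_*+\varepsilon)$ lies in a chamber without regular points. That chamber is open, so it also contains the points with the same $w_2$ and small $w_4>0$. At these points all boundary conditions hold near the boundary, by section 5. The failure of regularity is therefore a singularity in $\mathcal D$.

It follows that $\delta_1\delta_2$ has a largest zero $q_1$ in $(0,1)$, and $q_*<q_1\le\rho_0$. Put $w_2^*=\frac12(q_1^{-2}-q_1^2)$. For $0<w_2<w_2^*$, the point with $w_4=0$ lies in $\mathcal P_0$, and Theorem 2.1 gives the first assertion. By (7.5), $M$ stays bounded as $q\downarrow q_1$. This excludes case 2 of Theorem 2.2, so $\delta_1=0$ at $q_1$. ∎

## Appendix A. Relation to the theta function solution

Let $w(k)=\frac12\operatorname{tr}(G(x)\sigma_3)$. With the coefficients (2.6),
$$w(k)=\frac{w_4k^4+w_2k^2+\rho_0^2(w_2-w_4\rho_0^2)}{k^2-r_1^2}.$$
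By (7.1) and (7.2), $2w=-\operatorname{tr}\big(E(k)\sigma_3E(-k)^T\big)$. Expanding at infinity with (5.4) gives
$$2(w_2+w_4r_1^2)=\frac{\beta_1^2}{\Delta^2}-p^2-\Big(p\beta_0-nr_1+\frac{d\beta_1}\Delta\Big)^2+\frac{2nd\beta_0}\Delta.$$
By section 5, $f(ir_1)=id$ and
$$f_0:=f(+i0)=-p^2+i(p^2\beta_0-npr_1+d).$$
Let $\nu=n/\Delta=\Omega/(\Omega_h-\Omega)$. Then
$$p^2w_4=2\nu^2\Omega_h^2,$$
$$2p^2w_2=(1+\nu)^2-|f_0|^2-\nu(\nu+2)d^2+4\nu^2r_1\Omega_h(d-r_1\Omega_h).$$
These are the expressions for $w_4$ and $w_2$ in [L, Lemma 5.1]. The value of $\Omega$ in [L, Theorem 2.1] is the one with $n>0$.

In [L], the theta function formula is derived from $w$ for solutions of the BVP near Kerr, and is then continued in the parameters. By that derivation, the family of [L] is the part $n>0$, $q>0$ of ours. We use this identification only to translate our theorems into the notation of [L].
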